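\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\g{\mathfrak{g}}
\def\gr{\operatorname{gr}}

\begin{document}

\title{On the uniqueness of the Dunkl angular momenta algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin and Hakobyan showed that the Dunkl angular momenta algebra is a Poincar\'e--Birkhoff--Witt (PBW) deformation of the smash product of a Coxeter group with the coordinate ring of the Grassmannian $Gr(2,N)$. We prove the converse. For $N\ge5$ and any finite linear group, every PBW deformation is given by their commutation and crossing relations, for a unique symmetric form with values in the group algebra. We also classify the deformations for irreducible Coxeter groups of ranks three and four, where further parameters appear, and in the $gl(N)$ case. Finally, we find all polarised flag varieties which admit a deformation of Dunkl type. They include the Lagrangian Grassmannian $LG(3,6)$, the adjoint variety of $G_2$ and the cubic Veronese surface.
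\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a finite Coxeter group with root system $\mathcal R\subset\mathbb R^N$, and let $g$ be an invariant function on $\mathcal R$. The Dunkl operators \cite{Dunkl}
$$
\mathcal D_i=\partial_i+\sum_{\alpha\in\mathcal R_+}\frac{g_\alpha\alpha_i}{(\alpha,x)}(1-s_\alpha)
$$
commute with each other. Their commutators with the coordinates form a symmetric matrix over the group algebra,
\begin{equation}\label{Sij}
[\mathcal D_i,x_j]=S_{ij}=\delta_{ij}+\sum_{\alpha\in\mathcal R_+}\frac{2g_\alpha\alpha_i\alpha_j}{(\alpha,\alpha)}s_\alpha .
\end{equation}
These relations define the rational Cherednik algebra \cite{EG}.

Feigin and Hakobyan \cite{FH} studied the subalgebra generated by $W$ and the angular momenta $M_{ij}=x_i\mathcal D_j-x_j\mathcal D_i$, which are symmetries of the angular Calogero--Moser Hamiltonian (see also \cite{Kuz}). They proved that it has the defining relations
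\begin{gather}
[M_{ij},M_{kl}]=M_{il}S_{jk}+M_{jk}S_{il}-M_{ik}S_{jl}-M_{jl}S_{ik},\label{com}\\
M_{ij}M_{kl}+M_{jk}M_{il}+M_{ki}M_{jl}=M_{ij}S_{kl}+M_{jk}S_{il}+M_{ki}S_{jl},\label{cross}
\end{gather}
and that it is a PBW deformation of $R\#\C W$, where $R$ is the Pl\"ucker coordinate ring of $Gr(2,N)$. They also obtained a $gl(N)$ version, in which the Grassmannian is replaced with $\PP^{N-1}\times\PP^{N-1}$. Bellamy, Feigin and Hird \cite{BFH} allowed an arbitrary factor $t$ in front of $\delta_{ij}$, which gives algebras $H^{so(N)}_{t,g}(W)$. They also extended the $gl(N)$ version to complex reflection groups, and studied the centres and homological properties of both algebras.

These theorems construct particular deformations. For a polynomial ring one also has converse statements \cite{Dr,EG,SW,HOT}, which show that the PBW property dictates the form of the relations. We are not aware of such a converse for the algebras above. It was also asked in \cite{FH} whether other partial flag varieties carry similar algebras. In this paper we address both problems.

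We first show that for $N\ge5$ and any finite subgroup of $GL_N$, all PBW deformations have the form \eqref{com}, \eqref{cross}, and we determine the matrices $S$ which occur (Theorem~\ref{main}). The bound on $N$ is sharp, and we classify the deformations for irreducible Coxeter groups of ranks three and four separately. In the $gl(N)$ case the converse holds for $N\ge3$ (Theorem~\ref{glthm}). We then classify the deformations for minimal nilpotent orbits and for $LG(3,6)$ (Theorem~\ref{minthm}). Finally, Theorem~\ref{list} lists all flag varieties, in all embeddings, for which the elements of some finite group can enter the deformed relations in an essential way.

Our tools are graded deformation theory as in \cite{BG}, a depth argument in the manner of Schlessinger \cite{Sch}, and the orbifold Hochschild--Kostant--Rosenberg theorem \cite{ACH}. Related results include Etingof's universality theorem for formal Cherednik algebras of smooth varieties \cite{Eti}, the quantisation of minimal orbits without a group \cite{BJ}, and Losev's classification of quantisations of conical symplectic singularities \cite{Losev}. The last of these covers the ring of invariants of a finite group acting symplectically on a minimal orbit closure. The automorphism of order three which we use in type $G_2$ appears in \cite{BFS} as an example due to P.~Levy.

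\section{PBW deformations of cones}

Let $X$ be a flag variety of a complex semisimple group, with $\dim X>0$, and let $L$ be an ample line bundle on $X$. Put
$$
R=\bigoplus_{k\ge0}H^0(X,L^k),\qquad U=R_1,\qquad Y=\operatorname{Spec}R,\qquad Y^\circ=Y\setminus0 .
$$
The ring $R$ is Cohen--Macaulay and is generated by $U$. Let a finite group $\Gamma$ act on $R$ by graded automorphisms, not necessarily faithfully, and let $B=R\#\C\Gamma$.

A {\it PBW deformation} of $B$ is an algebra $A$ with an exhaustive non-negative filtration and an isomorphism $\gr A\cong B$. We consider deformations up to filtered isomorphisms which induce the identity on $B$. A deformation is {\it split} if it has the form $A'\#\C\Gamma$, where $A'$ is an equivariant PBW deformation of $R$. Otherwise we say that it is {\it of Dunkl type}.

After identifying $A$ with $B$ as a vector space, the product becomes $ab+\sum_{k\ge1}\mu_k(a,b)$, where $\mu_k$ has degree $-k$. Let $\cH^n_k(\gamma)$ be the space of $\gamma$-invariant elements of degree $-k$ in the Hochschild cohomology $HH^n(R,R\gamma)$. Restriction of cochains to $R$ identifies the degree $-k$ part of $HH^n(B)$ with
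$$
\cH^n_k=\Big(\bigoplus_{\gamma\in\Gamma}\cH^n_k(\gamma)\Big)^\Gamma .
$$
We call $[\mu_1]\in\cH^2_1$ the {\it class} of $A$. The next lemma is a version of standard arguments (cf.\ \cite{BG}).

\begin{lemma}\label{def}
(a) If $\cH^2_k=0$ for all $k\ge2$, then a deformation is determined by its class.

(b) Let $\Gamma_0$ be a normal subgroup. Suppose that $\cH^2_1(\gamma)=0$ for $\gamma\notin\Gamma_0$, and that $\cH^3_k(\gamma)=0$ for $\gamma\in\Gamma_0$, $k\ge2$. Then every element of $\cH^2_1$ is the class of a deformation.

(c) If $\cH^2_k(\gamma)=0$ for all $\gamma\ne1$, $k\ge1$, then every deformation is split.
\end{lemma}

\begin{proof}
Associativity means that
\begin{equation}\label{MC}
d\mu_k=\sum_{0<i<k}\mu_i\circ\mu_{k-i},\qquad(\mu\circ\nu)(a,b,c)=\mu(\nu(a,b),c)-\mu(a,\nu(b,c)).
\end{equation}
The right-hand side is a cocycle once the previous equations hold. Changing the identification by $1+f$, with $f$ of degree $-k$, preserves $\mu_1,\dots,\mu_{k-1}$ and changes $\mu_k$ by $\pm df$. Infinitely many such changes can be composed, since the grading is non-negative. If two products agree below order $k$, then their terms $\mu_k$ differ by a cocycle. This proves (a).

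The algebra $B$ is graded by $\Gamma/\Gamma_0$. The cochains which respect this grading form a direct summand of the Hochschild complex. It is closed under $\circ$, and its cohomology consists of the terms with $\gamma\in\Gamma_0$. Solving \eqref{MC} in this summand gives (b).

For (c) take $\Gamma_0=1$. If $\mu_1,\dots,\mu_{k-1}$ lie in the summand, then the complementary part of $\mu_k$ is a cocycle, so it can be removed. Thus $A$ is $\Gamma$-graded, and it is the smash product of its identity component with $\C\Gamma$.
\end{proof}

Every component $Z$ of $X^\gamma$ is a flag variety or a point, because the $\gamma$-invariant vector fields on $X$ span its tangent spaces. We call $Z$ a {\it fixed component} if $\gamma$ acts trivially on $L|_Z$. We write $c$ for its codimension, $\cN$ for its normal bundle, and $\hat Z\subset Y^\circ$ for the cone over it. The tangent bundle of $\hat Z$ descends to a bundle $\hat T_Z$ on $Z$, and there are exact sequences
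\begin{equation}\label{euler}
0\to\Lambda^{q-1}T_Z\to\Lambda^q\hat T_Z\to\Lambda^qT_Z\to0 .
\end{equation}

\begin{lemma}\label{hkr}
There is a natural map from the degree $-k$ part of $HH^n(R,R\gamma)$ to
\begin{equation}\label{sum}
\bigoplus_Z\ \bigoplus_{p+q=n-c}H^p\big(Z,\Lambda^q\hat T_Z\otimes\det\cN\otimes L^{-k}\big),
\end{equation}
where $Z$ runs over the fixed components. It is injective for $n\le\dim X$ and bijective for $n<\dim X$.
\end{lemma}

\begin{proof}
We have $HH^n(R,R\gamma)=\operatorname{Ext}^n_{Y\times Y}(\cO_\Delta,\cO_\gamma)$, where $\cO_\Delta$ and $\cO_\gamma$ are the structure sheaves of the diagonal and of the graph of $\gamma$. The sheaf $\cO_\gamma$ has depth $\dim X+1$ at the origin. Hence the Ext groups with support at the origin vanish in degrees up to $\dim X$. Restriction to $Y^\circ\times Y^\circ$ is therefore injective or bijective in the stated ranges. For the smooth variety $Y^\circ$, the theorem of \cite{ACH} identifies the Ext group with the sum of the spaces $H^p(\hat Z,\Lambda^qT_{\hat Z}\otimes\det\cN)$, $p+q=n-c$. It remains to take the part of degree $-k$.
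\end{proof}

The element $\gamma$ acts on a summand of \eqref{sum} by its determinant on $\cN$. So only components with determinant one contribute to $\cH^n_k(\gamma)$. In particular, those with $c=1$ never do.

We define the {\it symbol} of a cocycle on $R$ with values in $R\gamma$ as its antisymmetrisation, restricted to $Y^\gamma$. The Koszul resolution in local linearising coordinates shows that the symbol is the part $p=0$ of \eqref{sum}. Thus it depends only on the cohomology class. The symbol of $\mu_1$ at $\gamma$, evaluated on $u,v\in U$, is the restriction to $Y^\gamma$ of the coefficient of $\gamma$ in the degree one part of $[u,v]$.

\section{Commutation and crossing relations}\label{so}

Let $V$ be a complex vector space of dimension $N\ge3$, and let $\Gamma\subset GL(V)$ be finite. We take $X=Gr(2,V^*)$ with the Pl\"ucker bundle, so that $U=\Lambda^2V$, and write $M_{\xi\eta}=\xi\wedge\eta$. In this section a reflection is an involution $s\in GL(V)$ whose fixed space is a hyperplane $\ker\alpha_s$. Define
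$$
\mathcal S_\gamma=\begin{cases}\operatorname{Sym}^2V^*,&\gamma=\pm1,\\ \C\alpha_s^2,&\gamma=\pm s\text{ for a reflection }s,\\0,&\text{otherwise.}\end{cases}
$$
Note that $-s$ may belong to $\Gamma$ when $s$ does not. We call a form $S=\sum_{\gamma\in\Gamma}S^\gamma\gamma$ {\it admissible} if $S^\gamma\in\mathcal S_\gamma$ and $wS_{\xi\eta}w^{-1}=S_{w\xi,w\eta}$ for all $w\in\Gamma$. Let $A_S$ be the quotient of $T(\Lambda^2V)\#\C\Gamma$ by the relations \eqref{com}, \eqref{cross}, written in any basis of $V$.

\begin{prop}[cf.\ \cite{FH,BFH}]\label{exist}
If $S$ is admissible, then $A_S$ is a PBW deformation of $B$.
\end{prop}

\begin{proof}
The leading terms of the relations are the commutators and the Pl\"ucker quadrics. So there is a surjection $B\to\gr A_S$, and we have to show that it is injective.

Suppose first that $S$ is supported on the identity and on reflections. Let $H$ be generated by $\Gamma$ and two copies $x_\xi$, $y_\xi$ of $V$, with the smash product relations and
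$$
[x_i,x_j]=[y_i,y_j]=0,\qquad[y_i,x_j]=S_{ij}.
$$
Since $s\xi-\xi$ is $\alpha_s(\xi)$ times a fixed vector, the commutators $[S_{jk},x_l]$ and $[S_{jk},y_l]$ are symmetric in $j,k,l$. These are the Jacobi identities, so $\gr H=\C[x,y]\#\C\Gamma$ by the diamond lemma, as in \cite{Dr}. We have
$$
x_iy_jx_ky_l=x_ix_ky_jy_l+x_iy_lS_{jk}+x_i[S_{jk},y_l].
$$
Put $M_{ij}=x_iy_j-x_jy_i$, and antisymmetrise in $i,j$ and in $k,l$. The last term disappears, and we obtain
$$
M_{ij}M_{kl}={:}M_{ij}M_{kl}{:}+x_iy_lS_{jk}-x_jy_lS_{ik}-x_iy_kS_{jl}+x_jy_kS_{il},
$$
where the colons mean that the $x$'s are placed on the left. The normally ordered products satisfy the classical relations, so this formula gives \eqref{com} and \eqref{cross}. We get a homomorphism $A_S\to H$. The composition $B\to\gr A_S\to\gr H$ is the usual embedding of the Pl\"ucker ring, extended to the smash products. Hence it is injective.

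In general we may enlarge $\Gamma$ so that it contains $z=-1$, since injectivity for the larger group implies it for the smaller one. The involution $z$ is central in $A_S$, so $A_S$ is the product of its quotients by $z\mp1$. These coincide with the corresponding quotients of $A_{S^\pm}$, where $S^\pm=\sum(S^\gamma\pm S^{z\gamma})\gamma$ and the sum is over the identity and the reflections. The first case applies to $S^\pm$.
\end{proof}

\begin{thm}\label{main}
Let $N\ge5$, and let $\Gamma\subset GL(V)$ be any finite group. Every PBW deformation of $R\#\C\Gamma$ is equivalent to $A_S$ for exactly one admissible form $S$.
\end{thm}

\begin{proof}
We claim that
\begin{equation}\label{bound}
\dim\cH^2_1(\gamma)\le\dim\mathcal S_\gamma,\qquad\cH^2_k(\gamma)=0\quad\text{for }k\ge2 .
\end{equation}

Let $\gamma=\pm1$ and $k\ge1$. We use Lemma~\ref{hkr}, the sequences \eqref{euler} and Bott's theorem \cite{Bott}. The bundle $L^{-k}$ has cohomology only in the top degree. The bundle $T_X\otimes L^{-k}$ has highest weight $(1-k,-k;0,\dots,0,-1)$. Adding $(N-1,\dots,0)$ gives
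$$
(N-k,\,N-2-k;\ N-3,\,N-4,\dots,1,\,-1).
$$
If the entries are distinct, then the second is smaller than both $N-3$ and $N-4$. There are then at least two inversions, so in all cases $H^0$ and $H^1$ vanish. The summands of $\Lambda^2T_X\otimes L^{-k}$ have highest weights
\begin{equation}\label{weights}
(2-k,-k;0,\dots,0,-1,-1),\qquad(1-k,1-k;0,\dots,0,-2).
\end{equation}
Only the second can be dominant, and only for $k=1$. It gives a space of sections of dimension $N(N+1)/2$, as required.

Let $\gamma\ne\pm1$. A fixed component is either $Gr(2,E)$, where $E$ is an eigenspace with eigenvalue $\pm1$, or $\PP(E)\times\PP(E')$ for two different eigenspaces. In the second case $c\ge N-2\ge3$. In the first case $c=2(N-\dim E)$. Thus $c=2$ means that $\pm\gamma$ has eigenvalues $1,\dots,1,\zeta$. The determinant of $\gamma$ on $\cN$ is $\zeta^{\pm2}$, so the component contributes only if $\zeta=-1$. Here $Z=Gr(2,N-1)$ and $\det\cN\cong L|_Z$. The contribution is $H^0(Z,L^{1-k})$, which proves \eqref{bound}.

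The symbol of $A_S$ at $\gamma$ is the restriction to $Y^\gamma$ of
$$
\pi(S^\gamma)\colon(M_{ij},M_{kl})\mapsto S^\gamma_{jk}M_{il}+S^\gamma_{il}M_{jk}-S^\gamma_{jl}M_{ik}-S^\gamma_{ik}M_{jl}.
$$
This restriction determines $S^\gamma$. Indeed, let $S^\gamma_{\eta\eta}\ne0$, and choose independent vectors $\xi,\psi$ orthogonal to $\eta$ with respect to $S^\gamma$. The value on $(M_{\xi\eta},M_{\eta\psi})$ is $S^\gamma_{\eta\eta}M_{\xi\psi}$, which is non-zero on $Y^\gamma$.

For every $S^\gamma\in\mathcal S_\gamma$ the form $S^\gamma\gamma$ is admissible for the cyclic group generated by $\gamma$. By Proposition~\ref{exist}, $\pi(S^\gamma)$ is then the symbol of an element of $\cH^2_1(\gamma)$. Together with \eqref{bound}, this shows that the symbol identifies $\cH^2_1(\gamma)$ with $\mathcal S_\gamma$. These identifications commute with conjugation. Hence $\cH^2_1$ is the space of admissible forms, and the class of $A_S$ is $S$. Lemma~\ref{def}(a) completes the proof.
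\end{proof}

Let us spell this out for an irreducible Coxeter group $W$ of rank $N\ge5$. In types $A_N$ and $E_6$ there are no $N-1$ pairwise orthogonal roots, so $W$ contains neither $-1$ nor elements $-s$. The PBW deformations are then exactly the algebras $H^{so(N)}_{t,g}(W)$. If $z=-1\in W$, they are the products
$$
H^{so(N)}_{t,g}(W)/(z-1)\ \times\ H^{so(N)}_{t',g'}(W)/(z+1).
$$
In the remaining case of $D_N$ with $N$ odd, we have $W(B_N)=W\times\{\pm1\}$. The deformations are the algebras $H^{so(N)}_{t,g}(W(B_N))/(z-1)$, which have a second coupling constant.

\section{Example: ranks three and four}

Theorem~\ref{main} fails for $N=3,4$. Let $W$ be an irreducible Coxeter group of such a rank. We identify $U$ with $so(V)$, and write $u\times v$ for the Lie bracket and $(u,v)$ for the invariant form.

For $N=3$ the ring $R$ is polynomial, so we are in the setting of \cite{SW,HOT}. Every $w\ne\pm1$ acts on $U$ as a rotation about an axis $\C a_w$. The PBW deformations are exactly the algebras with relations $[u,v]=\kappa(u\times v)$, where $\kappa$ is an equivariant map of the form
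$$
\kappa(u)=\sum_{w=\pm1}t_w\,uw+\sum_{w\ne\pm1}(a_w,u)(b_wa_w+d_w)\,w,\qquad t_w,b_w,d_w\in\C,
$$
and both sums are over elements of $W$. Indeed, the only Jacobi identity is $\sum_i[u_i,\kappa(u_i)]=0$ for an orthonormal basis $u_i$, and it holds because $w$ commutes with $a_w$. Conversely, the Koszul resolution identifies $\cH^2_k(\pm1)$ with $\operatorname{Hom}(\Lambda^2U,R_{2-k})$. For other $w$ it identifies $\cH^2_k(w)$ with the polynomials of degree $2-k$ on the axis. Since $U$ is irreducible, the parameters $t,b$ exhaust $\cH^2_1$, the parameters $d$ exhaust $\cH^2_2$, and $\cH^2_k=0$ for $k>2$. The induction from Lemma~\ref{def} now applies.

For $N=4$, let $I\subset W$ be the set of isoclinic rotations, that is, elements with eigenvalues $a,a,\bar a,\bar a$, where $a\ne\pm1$. It is empty for $A_4$ and non-empty for $B_4$, $D_4$, $F_4$, $H_4$.

\begin{prop}
For an irreducible Coxeter group of rank four, the PBW deformations are parametrised by triples $(S,b,d)$, where $S$ is an admissible form and $b,d$ are class functions on $I$.
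\end{prop}

\begin{proof}
Lemma~\ref{hkr} gives isomorphisms for $n\le3$. By the description in terms of eigenspaces, components with $c\le3$ occur only for $w=\pm1$, $w=\pm s$ and $w\in I$.

Let $w=\pm1$. By Bott's theorem, the non-zero groups which contribute to $\cH^1_k$ and $\cH^2_k$ for $k\ge1$, or to $\cH^3_k$ for $k\ge2$, are the $W$-modules
\begin{gather*}
H^0(\Lambda^2T_X\otimes L^{-1})=\operatorname{Sym}^2V\oplus(\operatorname{Sym}^2V\otimes\det),\\
H^1(T_X\otimes L^{-2})=\det,\qquad H^0(\Lambda^3T_X\otimes L^{-2})=sl(V)\otimes\det .
\end{gather*}
Here we used \eqref{weights} and the highest weight $(2,1;-1,-2)$ of $\Lambda^3T_X$. A reflection has non-zero trace, so $V\not\cong V\otimes\det$. Therefore only the summand $\operatorname{Sym}^2V$ has invariants.

Let $w=\pm s$. Then $Z=\PP^2$ and $\det\cN=\cO(1)$. The relevant non-zero groups are $\cH^2_1(w)=\mathcal S_w$ and $\cH^3_2(w)=\Lambda^2(\ker\alpha_s)$. In all five types $\ker\alpha_s$ contains two independent roots. The corresponding reflections centralise $w$ and have no common invariants in $\cH^3_2(w)$.

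Let $w\in I$, and write $so(4)=U_+\oplus U_-$ with $w$ acting trivially on $U_-$. Put $n_w=w-w^{-1}\in U_+$. Then $U^w=\C n_w\oplus U_-$, and $Z$ is a quadric surface. The bundle $\det\cN=\cO(2)$ is trivialised over $\hat Z$ by the constant bivector $\omega_w(u,v)=(n_w,u\times v)$. The relevant non-zero groups are
$$
\cH^2_1(w)=U^w\omega_w,\qquad\cH^2_2(w)=\C\omega_w,\qquad\cH^3_2(w)=(\C e\oplus\Lambda^2U^w)\wedge\omega_w,
$$
where $e$ is the Euler vector field. The group $W$ contains $W(D_4)$. So it contains a quaternion group of order eight which centralises $w$ and has no invariants in $U_-$. Hence the invariants of the centraliser in the three spaces are spanned by $n_w\omega_w$, $\omega_w$ and $e\wedge\omega_w$.

Thus $\cH^2_1$ consists of the pairs $(S,b)$, with symbols $b_wn_w\omega_w$ on $I$. The spaces $\cH^2_2$ and $\cH^3_2$ consist of the symbols $d_w\omega_w$ and $o_w\,e\wedge\omega_w$, where $d$ and $o$ are class functions on $I$. Moreover, $\cH^1_1=0$, and $\cH^2_k=\cH^3_k=0$ for $k\ge3$.

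We show that the obstruction $[\mu\circ\mu]\in\cH^3_2$ vanishes for every cocycle $\mu$ of degree $-1$. Consider the anti-involution $(rw)^*=(-1)^{\deg r}w^{-1}r$ of $B$, and put $\mu^*(f,h)=\mu(h^*,f^*)^*$. Evaluating on $U$, we see that the symbols of $\mu^*$ and $\mu^*\circ\mu^*$ at $w$ equal those of $\mu$ and $\mu\circ\mu$ at $w^{-1}$. In a finite Coxeter group $w^{-1}$ is conjugate to $w$, while $n_{w^{-1}}=-n_w$ and $\omega_{w^{-1}}=-\omega_w$. It follows that $[\mu^*]=[\mu]$. The two obstructions are therefore equal, which gives $o_w=-o_{w^{-1}}=-o_w$.

So every $\mu_1$ admits a term $\mu_2$, and the choices modulo coboundaries form a torsor over $\cH^2_2$. Each choice extends to a unique deformation. Different choices are inequivalent, since $B$ has no derivations of degree $-1$.
\end{proof}

\section{$gl(N)$ case}

Now let $X=\PP(V^*)\times\PP(V)$ and $L=\cO(1,1)$. Then $U=V\otimes V^*$ has the basis $E_{ij}$, and $Y$ consists of the matrices of rank at most one. Let $\Gamma\subset GL(V)$ be finite.

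For scalar $\gamma$, let $\mathcal S_\gamma$ be the space of all bilinear forms on $V\times V^*$. If $\gamma=\lambda s$, with $\lambda$ a scalar and $s$ a complex reflection, let $\mathcal S_\gamma$ be spanned by $(\xi,\varphi)\mapsto\varphi(\xi-s\xi)$. Otherwise let $\mathcal S_\gamma=0$. An equivariant form $S=\sum S^\gamma\gamma$ with $S^\gamma\in\mathcal S_\gamma$ is again called admissible. Following \cite{FH}, we consider the relations
\begin{equation}\label{glrel}
E_{ij}(E_{kl}+S_{kl})=E_{il}(E_{kj}+S_{kj}),\qquad(E_{ij}+S_{ij})E_{kl}=(E_{kj}+S_{kj})E_{il}.
\end{equation}

\begin{thm}\label{glthm}
Let $N\ge3$. For every admissible $S$, the quotient of $T(U)\#\C\Gamma$ by \eqref{glrel} is a PBW deformation of $B$. Every PBW deformation arises from exactly one such $S$.
\end{thm}

\begin{proof}
The leading terms of \eqref{glrel} define $R$. Enlarge $\Gamma$ by the scalars which are eigenvalues of its elements, and decompose over the characters of the scalar subgroup. As in Proposition~\ref{exist}, this reduces the first statement to forms supported on the identity and on complex reflections. For these, the relations $[x_i,x_j]=[y_i,y_j]=0$, $[y_j,x_i]=S_{ij}$ satisfy the Jacobi identities. For $E_{ij}=x_iy_j$ the left-hand sides of \eqref{glrel} are $x_iy_jy_lx_k$ and $y_jx_ix_ky_l$, so the relations hold. The PBW property follows as before.

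For scalar $\gamma$ and $k\ge1$, the K\"unneth formula leaves one contribution to $\cH^2_k(\gamma)$. It is $H^0(T(-k))\otimes H^0(T(-k))$, taken over the two factors, which has dimension $N^2$ for $k=1$ and is zero for $k\ge2$. For other $\gamma$ the fixed components are $\PP(E^*)\times\PP(E)$, where $E$ is an eigenspace. So $c=2$ only for $\gamma=\lambda s$, and then $\det\cN\cong L|_Z$. This gives \eqref{bound}.

The relations \eqref{glrel} imply $[E_{ij},E_{kl}]=E_{il}S_{kj}-S_{il}E_{kj}+[S_{kl},E_{ij}]$. Hence the symbol at $\gamma$ is the restriction of $S^\gamma_{kj}E_{il}-S^\gamma_{il}E_{kj}$. It is non-zero for $S^\gamma\ne0$, since $Y^\gamma$ is then not contained in a line. We conclude as in Theorem~\ref{main}.
\end{proof}

\section{Minimal orbits and the Lagrangian Grassmannian}

Let $\g$ be a simple Lie algebra. Its {\it adjoint variety} is the projectivisation of the minimal nilpotent orbit, polarised by the embedding into $\PP(\g)$. We also consider $LG(3,6)$ in the Pl\"ucker embedding. For a symplectic plane $F\subset\C^6$, let $\gamma_F\in Sp_6$ act as $1$ on $F$ and as $-1$ on $F^\perp$.

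\begin{thm}\label{minthm}
Let $X$ be $LG(3,6)$ or the adjoint variety of $\g\ne sl_2,sl_3,sp_{2n}$. For any finite group $\Gamma$ of graded automorphisms of $R$, taking the class is a bijection between PBW deformations and $\cH^2_1$.

(a) In the adjoint case with $\Gamma\subset\operatorname{Aut}\g$, the space $\cH^2_1$ is the direct sum of $\C$, of $(H^2(X,\C)/\C c_1(L))^\Gamma$, and of the invariant functions on the set of pairs $(\gamma,Z)$ with $c=2$.

(b) For $LG(3,6)$ with $\Gamma\subset Sp_6$, it is the space of equivariant choices of a vector $v_F\in F$ for every plane $F$ with $\gamma_F\in\Gamma$.
\end{thm}

\begin{proof}
(a) Let $\hat\Omega^q_Z$ be dual to $\Lambda^q\hat T_Z$. The connecting maps for the dual of \eqref{euler} are multiplication by $c_1(L)$, and a flag variety has only cohomology of type $(p,p)$. So for $p+q<\dim Z$, Akizuki--Nakano vanishing and the hard Lefschetz theorem give
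\begin{equation}\label{AN}
H^p(Z,\hat\Omega^q_Z\otimes L^j)=0\qquad\text{if }j<0,\quad\text{or if }j=0,\ p\ne q .
\end{equation}
In the same way $H^1(X,\hat\Omega^1_X)=H^2(X,\C)/\C c_1(L)$. We have $\dim X\ge5$, and the symplectic form $\omega$ of the orbit identifies $\Lambda^q\hat T_X$ with $\hat\Omega^q_X\otimes L^q$. For $\gamma=1$ it therefore remains to find the sections of $\hat\Omega^q_X\otimes L$ for $q=2,3$.

Since $H^0(T_X)=\g$ \cite{Dem}, we have $H^0(\hat\Omega^1_X\otimes L)=H^0(\hat T_X)=\g\oplus\C$. This space maps onto $H^0(L)=\g$, so $H^0(\Omega^1_X\otimes L)=\C$.

The highest root $\theta$ defines the grading $\g/\mathfrak p=\g_{-1}\oplus\g_{-2}$ of the tangent space, and it has positive product with every non-zero dominant weight. All weights of $\Omega^3_X\otimes L$ have negative product with $\theta$, so this bundle has no sections. Let $D\subset T_X$ be the subbundle with fibre $\g_{-1}$. Then $\Omega^2_X\otimes L$ is an extension of $\Lambda^2D^*\otimes L$ by $D^*$. The bundle $D^*=\Omega^1_X/L^{-1}$ has no sections, and the weights of $\Lambda^2D^*\otimes L$ are orthogonal to $\theta$. Hence every section of $\Omega^2_X\otimes L$ is $\g$-invariant. By the grading, its kernel contains $\g_{-2}$. This line generates $\g/\mathfrak p$ as a $\mathfrak p$-module, so the section is zero.

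We conclude that $H^0(\hat\Omega^2_X\otimes L)=\C\omega$ and $H^0(\hat\Omega^3_X\otimes L)=0$. Thus $\cH^2_1(1)=\C\oplus H^2(X,\C)/\C c_1(L)$, and $\cH^2_k(1)=\cH^3_k(1)=0$ for $k\ge2$.

It also follows that $\Gamma$ acts on $\omega$ by a character. Let $\Gamma_0$ be its kernel. If $\gamma\notin\Gamma_0$, then $\hat Z$ is isotropic, so $c\ge3$ and $\cH^2_k(\gamma)=0$. If $\gamma\in\Gamma_0$, then $\hat Z$ is symplectic and $c$ is even. For $c=2$ the form $\omega$ gives a canonical isomorphism $\det\cN\cong L|_Z$, and the terms of \eqref{sum} become $H^p(Z,\hat\Omega^q_Z\otimes L^{q+1-k})$. For $n=2$, $k=1$ we get $\C$. For $n=2,3$ and $k\ge2$ we get zero by \eqref{AN}. Now apply Lemma~\ref{def}(a),(b).

(b) The highest weights of $T_X$ and $\Lambda^2T_X$ are $(2,0,0)$ and $(3,1,0)$. Twisting by $L^{-k}$ and adding $(3,2,1)$ gives $(5-k,2-k,1-k)$ and $(6-k,3-k,1-k)$. These weights are singular for $k=1,2,3$ and have index at least three for $k\ge4$. The highest weights $(4,1,1)$ and $(3,3,0)$ of $\Lambda^3T_X$ are not dominant after twisting with $k\ge2$. Hence $\cH^2_k(1)=0$ for $k\ge1$, and $\cH^3_k(1)=0$ for $k\ge2$.

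Every $\gamma$ acts on $X$ through an element of $Sp_6$. If this element has eigenvalues $t_1,t_2,t_3$ on a Lagrangian subspace $E$, then its eigenvalues on the tangent space $\operatorname{Sym}^2E^*$ are $(t_it_j)^{-1}$, $i\le j$. So $0<c\le3$ forces the triple to be $\pm(1,1,t)$ with $t\ne1$, up to order.

If $t\ne-1$, then $c=3$, $Z=LG(2,4)$ and $\det\cN\cong L|_Z$. Such a component contributes nothing to $\cH^3_k$ for $k\ge2$. If $t=-1$, then $\gamma$ acts on $X$ as some $\gamma_F$, and
$$
c=2,\qquad Z=LG(2,4)\times\PP(F),\qquad\det\cN\otimes L^{-k}=\cO(1-k,2-k).
$$
For $k=1$ the space of sections is $F^*\cong F$. On the three-dimensional quadric $LG(2,4)$, negative line bundles have no $H^0$ or $H^1$, and negative twists of the tangent bundle have no sections. So $\cH^2_k(\gamma)=\cH^3_k(\gamma)=0$ for $k\ge2$, and Lemma~\ref{def} applies again.
\end{proof}

In particular, the cone over $LG(3,6)$ has no non-trivial PBW deformations, while its smash product with a single involution $\gamma_F$ has a two-parameter family of them.

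\section{Flag varieties generalisations}

We now turn to the question from \cite{FH} about other flag varieties. Below, quadrics $Q^n$ include the conic and $Q^2=\PP^1\times\PP^1$, and $\cO(1)$ is their hyperplane bundle.

\begin{thm}\label{list}
A deformation of Dunkl type exists for some finite group acting faithfully on $R$ if and only if $(X,L)$ is one of the following:
\begin{enumerate}
\item[(i)] a projective space or a quadric with $\cO(1)$ or $\cO(2)$, the line $\PP^1$ with any $\cO(d)$, or $\PP^2$ with $\cO(3)$;
\item[(ii)] a product $(X_1\times X_2,L_1\boxtimes\cO(1))$, where each $X_i$ is a projective space or a quadric, and either $L_1=\cO(1)$ or $X_1=\PP^1$;
\item[(iii)] $Gr(2,N)$ or $LG(3,6)$ in the Pl\"ucker embedding, or the adjoint variety of $sl_N$ $(N\ge3)$, $so_N$ $(N\ge7)$ or $G_2$.
\end{enumerate}
\end{thm}

We start with fixed loci of small codimension. For inner automorphisms of exceptional groups, stronger bounds than those we need can be found in \cite{LLS}.

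\begin{lemma}\label{fixed}
Suppose that $G=\operatorname{Aut}^0X$ is simple. Let $\gamma$ be an automorphism of $X$ of finite order, and let $Z$ be a component of $X^\gamma$ with $c\in\{1,2\}$ and with $\det\cN$ ample. Then $X$ is a projective space, a quadric, or one of the varieties in (iii). If $c=1$, then $X$ is a projective space or a quadric.
\end{lemma}

\begin{proof}
Write $X=G/P$ with the base point in $Z$. The induced automorphism of $G$ preserves $P$, and hence a Borel subgroup and a maximal torus in $P$ \cite[Theorem 7.5]{St}. For a proper $\gamma$-stable parabolic $P'\supset P$, let $\Phi'$ be the set of roots of its nilradical, and let $c'\ge1$ be the rank of $\gamma-1$ on $\g/\mathfrak p'$.

If $P'\ne P$, then $c'<c$. Otherwise $Z$ would be a union of fibres of $G/P\to G/P'$, and $\cN$ would be trivial on them. So either $P$ is maximal among such subgroups, or $c=2$ and $P$ is the intersection of several maximal $P'$, all with $c'=1$. From now on $P'$ is maximal.

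{\it Inner automorphisms.} Here $\gamma$ is given by a non-trivial character $\chi$ of the root lattice, and $c'$ counts the roots in $\Phi'$ with $\chi\ne1$. If $\chi$ is trivial on the Levi subgroup's roots, then it is non-trivial on the sum of the simple roots along any path starting at the marked node. So $c'\ge\operatorname{rk}G$. Otherwise $\chi(\delta)\ne1$ for a simple root $\delta$ of the Levi subgroup. Then $c'\ge\nu$, where $\nu$ is the number of $\delta$-strings of length at least two in $\Phi'$.

In types $E$ and $F$, the number $4\nu$ counts the roots outside the Levi subsystem which are not orthogonal to $\delta$. For $F_4$ there are $30$ roots not orthogonal to $\delta$ and at most $18$ roots in the Levi subsystem, so $\nu\ge3$. In an irreducible simply laced system with Coxeter number $h$, there are $4h-6$ roots not orthogonal to a given one. Thus in type $E$ we get $\nu=h-h'\ge4$, where $h'$ refers to the Levi factor containing $\delta$. So these types do not occur.

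For $G_2$ the two varieties are $Q^5$ and the adjoint variety. For the latter, $\Phi'$ contains a $\delta$-string of length four, so $c'\ge2$.

Consider the ordinary, orthogonal ($N\ge7$) and symplectic Grassmannians of $k$-planes in $\C^N$. If $\delta$ belongs to the Levi factor $gl_k$, then $\nu$ equals $N-k$, $N-k-2$ and $N-k-1$, respectively. If $\delta$ belongs to the other factor, then $\nu\ge k$. So $c'\le2$ leaves $k\le2$ (up to duality in type $A$), the two realisations of $Q^6$ as a spinor variety, and $LG(3,6)$.

The symplectic case $k=2$, $N\ge6$ is impossible. Indeed, $N-3>2$ forces $\chi(e_1-e_2)=1$. Then $\chi$ has the same value on $2e_1$, $e_1+e_2$, $2e_2$, and this value must be $1$. For each $j>2$, the character is now trivial on all or none of the roots $e_1\pm e_j$, $e_2\pm e_j$. So $c'$ is divisible by four.

The same bounds show that $c'=1$ requires $k=1$ (up to duality), or type $C_2$. In type $C_2$ with $k=1$, any two of the three roots in $\Phi'$ generate the root lattice, so $c'\ge2$. Hence two nodes with $c'=1$ occur only at the ends of a diagram of type $A$. This gives the adjoint variety of $sl_N$.

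{\it Outer automorphisms.} An orbit of length $l$ of the diagram automorphism on $\Phi'$ contributes at least $l-1$ to $c'$. In type $A_{N-1}$ with marked nodes $k\le N-k$, there are $k(N-2k)+\binom k2$ orbits of length two. So $(k,N)$ is $(2,4)$, $(1,4)$ or $(1,3)$. In the last case the eigenvalues have the form $a,-a,-a^2$, so $c'\ge2$. For a diagram involution of $D_n$ and isotropic $k$-planes, $k\le n-1$, there are $k$ orbits $\{e_i\pm e_n\}$. For triality there are at least two orbits of length three. For $E_6$ the orbits of length two on the positive roots correspond to the $12$ short positive roots of $F_4$, and at most $6$ of these lie in a proper Levi subsystem.

Thus $c'=1$ is possible only for one $P'$, which gives a quadric. So $P=P'$, and $X$ is a quadric or the adjoint variety of $sl_3$, $sl_4$ or $so_{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{list}: necessity]
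By Lemma~\ref{def}(c), we have $\cH^2_k(\gamma)\ne0$ for some $\gamma\ne1$ and $k\ge1$. There is nothing to prove for $\dim X=1$.

Let $\dim X\ge3$. By Lemma~\ref{hkr} there is a component with $c=2$ on which $\det\cN\otimes L^{-k}$ has a section. Since $Z$ is homogeneous, it follows that
\begin{equation}\label{nef}
\det\cN\otimes L^{-1}\ \text{ is nef on }Z .
\end{equation}
In particular, $\det\cN$ is ample.

Suppose that $\operatorname{Aut}^0X$ is simple. Lemma~\ref{fixed} gives the possible $X$, and it remains to bound $L$. For $\PP^n$ and $Q^n$, the component $Z$ is a linear section or a linear subspace, and $\det\cN$ is $\cO(2)$ or $\cO(1)$. For $Gr(2,N)$ with $N\ge5$, for $LG(3,6)$, and for adjoint varieties of dimension at least five, $\det\cN$ was found in the proofs of Theorems~\ref{main} and~\ref{minthm}. To apply these, we lift $\gamma$ to the minimal ample bundle so that it acts trivially over $Z$. In each case \eqref{nef} forces $L$ to be minimal. For $sl_N$ we also use that $\dim Z=2N-5>N-2$, so that neither projection to $\PP^{N-1}$ is constant on $Z$.

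For $sl_3$, let $L=\cO(a,b)$. If $\gamma$ is inner, then $\chi$ is trivial on the highest root and $Z$ is the corresponding curve. On it $\deg\cN=2$ and $\deg L=a+b$. If $\gamma$ is outer, then $a=b$ and $\det\cN=\cO(2,2)\otimes K_Z$. In both cases $a=b=1$.

If $\operatorname{Aut}^0X$ is not simple, then $\gamma$ permutes the factors of $X$. Group them according to the cycles of this permutation. Then $Z$ is a product, and by ampleness it has positive codimension in each group. A cycle of $l$ factors of dimension $n$ gives codimension at least $(l-1)n$. So a single cycle gives $\PP^2\times\PP^2$ or $(\PP^1)^3$, with $Z$ a diagonal and $L=\cO(a,\dots,a)$. Here \eqref{nef} reads $2a\le3$ or $3a\le4$, so $a=1$, and we are in case (ii). For two cycles, each group $X_i$ is a projective space or a quadric, and $Z_i$ is a hyperplane section. Then \eqref{nef} gives $L_i=\cO(1)$ unless $X_i=\PP^1$, which is again (ii).

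Let $\dim X=2$. Only the isolated fixed points $z$ contribute to $\cH^2_k(\gamma)$. On $Y^\circ\times Y^\circ$ consider the natural map
$$
\operatorname{Ext}^2(\cO_\Delta,\cO_\gamma)\to\operatorname{Ext}^2(\cO,\cO_\gamma)=H^2(Y^\circ,\cO).
$$
It vanishes on $\cH^2_k(\gamma)$, because these classes extend to the affine variety $Y\times Y$. Near the cone $\hat z$, the local cohomology of $\cO_\gamma$ along the diagonal is that of $\cO_{Y^\circ}$ along $\hat z$, and it is concentrated in degree two. This identifies the summand of $z$ with $\operatorname{Ext}^2_{Y^\circ}(\cO_{\hat z},\cO)$. Hence $\cH^2_k(\gamma)$ embeds into the kernel of the natural map
$$
\bigoplus_z\operatorname{Ext}^2_X(\cO_z,L^{-k})\to H^2(X,L^{-k}).
$$
This map is Serre dual to the evaluation of sections of $K_X\otimes L^k$ at the points $z$.

In suitable coordinates, these points are among the three coordinate points of $\PP^2$, or among the four points $\{0,\infty\}^2$ of $\PP^1\times\PP^1$. So the evaluation is surjective whenever $K_X\otimes L^k$ is ample. This excludes $\cO(d)$ with $d\ge4$ on $\PP^2$, and $\cO(a,b)$ with $a,b\ge3$ on $\PP^1\times\PP^1$. The remaining surfaces are in (i) or (ii).
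\end{proof}

\begin{proof}[Proof of Theorem~\ref{list}: sufficiency]
A deformation whose class has a non-zero component at some $\gamma\ne1$ is of Dunkl type. So Theorems~\ref{main} and~\ref{minthm} settle (iii), apart from $sl_3$ and the Grassmannians which also appear in (i). We take $\Gamma$ to be generated by a reflection for $Gr(2,N)$, $sl_N$ and $so_N$, and by $\gamma_F$ for $LG(3,6)$. For $G_2$ we take an element of order three with centraliser $SL_3$; the minimal orbits of $G_2$ and $sl_3$ have dimensions $6$ and $4$.

For the other cases we give three constructions. Two of them use the following test. Let $\Gamma$ be abelian, and let $u,v\in A$ have degree one and transform by non-trivial characters under conjugation. Such elements are determined by their leading terms. If these lie in $U$ and $A=A'\#\C\Gamma$ is split, then $u,v\in A'$. So the leading term of $[u,v]$ must lie in $R$.

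{\it First construction.} Take the rank one Cherednik algebra at $t=0$,
$$
s^2=1,\qquad sx=-xs,\qquad sy=-ys,\qquad[y,x]=s,
$$
and adjoin central variables $x_i,y_j$. The elements $x^2$, $y^2$ and $xy+yx$ are central. Passing to the associated graded algebra commutes with taking invariants of $\pm1$ or $\C^*$. It also commutes with factoring by central elements whose leading terms form a regular sequence.

The algebra itself serves for $(\PP^n,\cO(1))$. Its quotient by the sum of the squares of all the variables serves for $(Q^n,\cO(1))$. The even parts serve for $\cO(2)$, where we regard $(\PP^1,\cO(2))$ as the conic. Now give $x,x_i$ weight $1$ and $y,y_j$ weight $-1$. The part of weight zero serves for a product of projective spaces with $\cO(1,1)$. Factoring first by $x^2+\sum x_i^2$ or $y^2+\sum y_j^2$, or by both, replaces the factors with quadrics. Factoring instead by $xy+yx+\sum x_iy_i$ gives the adjoint variety of $sl_N$.

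In each case one of the commutators $[y,x]=s$, $[x_1y,x_1x]=x_1^2s$, $[x_1y,xy_1]=x_1y_1s$ shows that the deformation is not split.

{\it Second construction.} Let $X=\PP^1\times X_2$ and $L=\cO(d,1)$ with $d\ge2$. Here $X_2$ is either $\PP^b$, $b\ge0$, or the quadric $y_0^2+\dots+y_b^2=0$, $b\ge2$. Let $\Gamma$ be the dihedral group of order $2n$, where $n=1$ in the first case and $n\ge d$ is odd in the second. It acts orthogonally on the coordinates $x_0,x_1$ of $\PP^1$, on $y_0$ by the determinant, and trivially on the other $y_j$.

The mirrors $\alpha=0$ form one orbit in $\PP^1$. We may assume that it contains the point $x=0$, where $x=x_1/x_0$, with stabiliser generated by $s\colon x_1\mapsto-x_1$. Put $p_j=x_0^dy_j$ and $\mathcal K=\C(x)[p_0,\dots,p_b]$, filtered by the degree in $p$. In the quadric case we impose on $\mathcal K$ the invariant relation
$$
\sum y_j^2=\text{const}\cdot(x_0^2+x_1^2)^{n-d}\Big/\prod\alpha^2 .
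$$
The constant is chosen so that the relation reads $\sum p_j^2=x^{-2}+f(x^2)$ with $f$ regular at zero.

Away from the mirrors, the regular functions, the sections of $\cO(d)y_j$ and $\Gamma$ generate a sheaf of subalgebras of $\mathcal K\#\C\Gamma$ on $\PP^1/\Gamma$. The completion of $\mathcal K\#\C\Gamma$ at the orbit of mirrors is the algebra of $n\times n$ matrices over $(\C((x))\otimes_{\C(x)}\mathcal K)\#\C\langle s\rangle$. We extend the sheaf to this orbit by taking matrices over the subalgebra generated by $\C[[x]]$, $s$, $p_1,\dots,p_b$ and $y=p_0+x^{-1}s$. We have
$$
sy=-ys,\qquad[y,\C[[x]]\,]\subset\C[[x]]s,\qquad y^2=p_0^2-x^{-2}.
$$
So this subalgebra is spanned over $\C[[x]]$ by the ordered monomials in $y,p_1,\dots,p_b,s$, of degree at most one in $y$ in the quadric case. Their leading terms are independent. Hence the $k$th graded piece of the sheaf is the direct image of $\cO(kd)\otimes H^0(X_2,\cO(k))\otimes\C\Gamma$. It has no $H^1$, so the global sections form a PBW deformation of $B$.

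A lift of $u\in U$ has the form $u+\sum g_\gamma(u)\gamma$, where $g_\gamma(u)\in\C(x)$ is regular away from the mirrors. The function $g_s(p_0)$ has a simple pole at $x=0$. If the deformation were split, we could choose the lifts so that the coefficient
$$
g_s(u)(sv-v)-g_s(v)(su-u)
$$
of $s$ in the degree one part of every commutator vanishes. Take $u=p_0$. If $b\ge1$, then $v=xp_1$ gives $g_s(p_0)=0$, a contradiction. If $b=0$, then $v=x^2p_0$ gives $g_s(v)=x^2g_s(p_0)$. This function has a pole at infinity, which is again a contradiction.

{\it Third construction.} It remains to treat $(\PP^2,\cO(3))$. Let $\Lambda=\{(m,n)\in\Z^2:3\mid m+n\}$, $t=x_1x_2x_3$ and $e^{(m,n)}=x_1^{-m}x_2^{-n}$. Then
$$
R=\bigoplus_{(m,n)\in\Lambda}t^{\max(m,n,0)}\,\C[t]\,e^{(m,n)} .
$$
Let $\epsilon$ be a primitive cube root of unity. Let $\Gamma$ be generated by the automorphism $\gamma$ which fixes $t$ and multiplies $e^{(m,n)}$ by $\epsilon^m$. For $a=(m,n)$, let $p_a\in\C\Gamma$ be the primitive idempotent with $\gamma p_a=\epsilon^mp_a$.

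Let $f_0,f_1,f_2$ be the standard basis of $\Z^3$. Define $\phi,\psi\colon\Z\to\Z^3$ by $\phi(0)=\psi(0)=0$ and
$$
\phi(k+1)-\phi(k)=f_k,\qquad\psi(k+1)-\psi(k)=f_{-k},
$$
with indices modulo three. Both maps are non-decreasing in each coordinate. On $\Lambda$, the difference $\phi(m)-\psi(n)$ depends only on $m-n$. It is non-decreasing too, since its values for $m-n=0,1,2,3$ are $0$, $f_1$, $f_0+f_1$, $f_0+f_1+f_2$, and its increments are periodic.

Hence for $a=(m,n)$ and $a'=(m',n')$ in $\Lambda$, the vectors $0$, $\phi(m')-\phi(m)$ and $\psi(n')-\psi(n)$ are pairwise comparable. Let $\nu(a,a')$ be the largest of them. Its coordinates add up to $\max(m'-m,n'-n,0)$. It is unchanged when both arguments are shifted by the same element of $3\Z^2$, and $\nu(a,a'')\le\nu(a,a')+\nu(a',a'')$. Therefore the elements
$$
\prod_{j=0}^2(t-\epsilon^j)^{\nu_j(a,a')}\,e^{a'-a}p_a
$$
span over $\C[t]$ a subalgebra $A$ of $\C[t][\Lambda]\#\C\Gamma$ with $\gr A=B$. It contains $u=e^{(-2,-1)}$ and $v=e^{(1,-1)}(t-\gamma)$, and $[u,v]=(\epsilon-1)e^{(-1,-2)}\gamma$. So $A$ is not split.
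\end{proof}

\section{Concluding remarks}

Theorem~\ref{list} decides the existence of deformations of Dunkl type for every polarised flag variety. We have parametrised the deformations for the varieties in (iii), apart from the adjoint variety of $sl_3$; for $Gr(2,3)$ and $Gr(2,4)$ we treated only irreducible Coxeter groups. In (i) and (ii) we have not attempted a general parametrisation beyond Theorem~\ref{glthm}. For $(\PP^n,\cO(1))$ it would include all Lie algebras of dimension $n+1$.

The deformations for $G_2$ and $LG(3,6)$, and the additional ones in rank four, were obtained by obstruction theory. It would be interesting to write down their relations explicitly, and to see whether they are symmetry algebras of quantum systems. The question in \cite{FH} also mentions unions of coadjoint orbits. Those which are not cones over flag varieties are not considered here.

\begin{thebibliography}{99}

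\bibitem{Dunkl} C.F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. {\bf 311} (1989) 167.

\bibitem{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. {\bf 147} (2002) 243.

\bibitem{FH} M. Feigin and T. Hakobyan, \emph{On Dunkl angular momenta algebra}, JHEP {\bf 11} (2015) 107, arXiv:1409.2480.

\bibitem{Kuz} V.B. Kuznetsov, \emph{Hidden symmetry of the quantum Calogero--Moser system}, Phys. Lett. A {\bf 218} (1996) 212.

\bibitem{BFH} G. Bellamy, M. Feigin and N. Hird, \emph{Two invariant subalgebras of rational Cherednik algebras}, arXiv:2312.13957.

\bibitem{Dr} V.G. Drinfeld, \emph{Degenerate affine Hecke algebras and Yangians}, Funct. Anal. Appl. {\bf 20} (1986) 58.

\bibitem{SW} A. Shepler and S. Witherspoon, \emph{Drinfeld orbifold algebras}, Pacific J. Math. {\bf 259} (2012) 161.

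\bibitem{HOT} G. Halbout, J.-M. Oudom and X. Tang, \emph{Deformations of orbifolds with noncommutative linear Poisson structures}, Int. Math. Res. Not. (2011), no. 1, 1.

\bibitem{BG} A. Braverman and D. Gaitsgory, \emph{Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type}, J. Algebra {\bf 181} (1996) 315.

\bibitem{Sch} M. Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. {\bf 14} (1971) 17.

\bibitem{ACH} D. Arinkin, A. C\u ald\u araru and M. Hablicsek, \emph{Formality of derived intersections and the orbifold HKR isomorphism}, J. Algebra {\bf 540} (2019) 100, arXiv:1412.5233.

\bibitem{Eti} P. Etingof, \emph{Cherednik and Hecke algebras of varieties with a finite group action}, arXiv:math/0406499.

\bibitem{BJ} A. Braverman and A. Joseph, \emph{The minimal realization from deformation theory}, J. Algebra {\bf 205} (1998) 13.

\bibitem{Losev} I. Losev, \emph{Deformations of symplectic singularities and orbit method for semisimple Lie algebras}, arXiv:1605.00592.

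\bibitem{BFS} G. Bellamy, M. Feigin and P. Shlykov, \emph{Finite group actions on the non-minimal nilpotent orbit closures in type A}, arXiv:2610.37396.

\bibitem{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. {\bf 66} (1957) 203.

\bibitem{Dem} M. Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. {\bf 39} (1977) 179.

\bibitem{LLS} R. Lawther, M.W. Liebeck and G.M. Seitz, \emph{Fixed point spaces in actions of exceptional algebraic groups}, Pacific J. Math. {\bf 205} (2002) 339.

\bibitem{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. {\bf 80} (1968).

\end{thebibliography}
\end{document}
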